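\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}[1]{\mathcal{D}^b(\mathrm{mod}\text{-}#1)}
\newcommand{\Du}[1]{\mathcal{D}(\mathrm{Mod}\text{-}#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Blocks of group algebras are derived simple: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yang proved that neither the bounded nor the unbounded derived
category of a block of a finite group admits a nontrivial recollement
by derived categories of the same type. We give one short proof for
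both cases. It uses neither the finite generation of group cohomology
nor support varieties. Their place is taken by the fact that a finite
group acts freely on a connected closed manifold by maps homotopic to
the identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group and $k$ is a field of arbitrary
characteristic. The group algebra $kG$ is a product of indecomposable
algebras, its \emph{blocks}. This note gives a new proof of the
following theorem of Liu and Yang \cite{LY}.

\begin{mainthm}
Every block $A$ of $kG$ is derived simple, in both the bounded and the
unbounded sense. That is, neither $\Db{A}$ nor $\Du{A}$ is a
nontrivial recollement of derived categories, of the same type, of
finite-dimensional algebras.
\end{mainthm}

A recollement of the derived category of $A$ gives a triangle
$X\to A\to Y\to X[1]$ with no nonzero morphisms from $X$ to the shifts
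of $Y$. The whole problem is to show that there are none in the
opposite direction either, for then $A$ decomposes. Since $A$ is
symmetric, this follows from a standard duality if $X$ or $Y$ is
compact. Accordingly, the work in \cite{LY} goes into proving
compactness. In the bounded case it is taken from
\cite[Corollary 2.3]{AKL}. In the unbounded case it is deduced, by an
analysis of minimal complexes, from the theorem that a finitely
generated non-projective $kG$-module has self-extensions in infinitely
many degrees. That theorem is in turn derived from the finite
generation of group cohomology \cite{Evens,Venkov} and the theory of
support varieties. We know of no other proof in the literature.

The proof below bypasses all of these steps, because it does not need
$X$ or $Y$ to be compact. Embed $G$ in a unitary group and let $K$ be
the cellular chain complex of that group. Then $Y\otimes_kK$ is
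compact, and it is built from one copy of $Y$ and finitely many
positive shifts of $Y$. Applying the duality to $Y\otimes_kK$ and
looking at the lowest degree, one finds that orthogonality is a
symmetric relation on all of $\Db{kG}$
(Proposition~\ref{p:symmetry}). Beyond basic homological algebra and
topology we quote two facts only: closed smooth manifolds can be
triangulated, and compact objects in the derived category of a ring are
perfect complexes. The derived Jordan--H\"older theorem of \cite{LY}
comes out of the same argument.

\begin{maincor}
Every stratification of $\Db{kG}$ or of $\Du{kG}$ is finite, and its
simple factors are the corresponding derived categories of the blocks
of $kG$.
\end{maincor}

The ingredients have the following history. Unitary embeddings were
used in group cohomology by Venkov \cite{Venkov} and Swan \cite{Swan}.
The complex $K$, formed with a special unitary group, is the one with
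which Dwyer, Greenlees and Iyengar show that $k$ is proxy-small over
$kG$ \cite[5.9]{DGI}. Symmetry in the eventual vanishing of $\Ext$ over
$kG$ is a known consequence of support varieties, see \cite{Bergh}, and
related vanishing theorems are due to Benson, Carlson and Robinson
\cite{BCR}. Lemmas~\ref{l:finite} and~\ref{l:duality}, which we
reprove, and the idea of splitting the triangle above are already in
\cite{LY}. What we add is the direct passage from $K$ to the symmetry
of orthogonality, and from there to the Main Theorem. The argument is
specific to groups, and does not address the other symmetric algebras
treated in \cite{LY}.

\section{Recollements and derived simpleness}

Algebras are finite-dimensional over $k$, modules are right modules,
and functors are $k$-linear. For an algebra $A$, the bounded derived
category $\Db{A}$ of finitely generated modules is identified with the
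full subcategory of $\Du{A}$ formed by the complexes with
finite-dimensional total cohomology. Morphisms in the derived category
are denoted by $\Hom$, and Hom complexes by $\Hom^\bullet$. We write
\[
M\perp N\qquad\text{if}\qquad \Hom(M,N[n])=0\ \text{ for all }n\in\Z.
\]

A \emph{recollement} \cite{BBD} of a triangulated category
$\mathcal{C}$ consists of triangle functors
\[
\mathcal{C}'\xrightarrow{\ i_*\ }\mathcal{C}\xrightarrow{\ j^*\ }\mathcal{C}''
\]
with $j^*i_*=0$, which belong to adjoint triples $(i^*,i_*,i^!)$ and
$(j_!,j^*,j_*)$. One requires that $i_*$, $j_!$ and $j_*$ be fully
faithful, and that for every object $L$ of $\mathcal{C}$ the adjunction
morphisms fit into triangles
\[
j_!j^*L\to L\to i_*i^*L\to j_!j^*L[1],\qquad
i_*i^!L\to L\to j_*j^*L\to i_*i^!L[1].
\]
The recollement is \emph{trivial} if $\mathcal{C}'=0$ or
$\mathcal{C}''=0$. By adjunction,
\begin{equation}\label{e:perp}
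M\perp N\qquad\text{for all $M$ in the image of $j_!$ and $N$ in the image of $i_*$.}
\end{equation}

The recollements in the Main Theorem are those of the forms
\begin{gather}
\Db{B}\xrightarrow{\ i_*\ }\Db{A}\xrightarrow{\ j^*\ }\Db{C},\tag{R1}\\
\Du{B}\xrightarrow{\ i_*\ }\Du{A}\xrightarrow{\ j^*\ }\Du{C},\tag{R2}
\end{gather}
where $A$, $B$ and $C$ are algebras. A nonzero algebra $A$ is
\emph{derived simple} \cite{W} in the bounded or the unbounded sense if
all recollements of the form (R1) or (R2), respectively, are trivial.
In either case we put $X=j_!j^*A$ and $Y=i_*i^*A$, so that there is a
triangle
\begin{equation}\label{e:triangle}
X\to A\to Y\to X[1].
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.1]{LY}}]\label{l:finite}
The objects $X$ and $Y$ lie in $\Db{A}$.
\end{lemma}

\begin{proof}
Only (R2) needs an argument. Having a right adjoint, $i_*$ commutes
with direct sums, and hence so does the functor
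$\Hom(i^*A,-)\cong H^0(i_*(-))$. In other words, $i^*A$ is compact. A
compact object of $\Du{B}$ is isomorphic to a bounded complex of
finitely generated projective modules (see \cite[5.3]{Keller}); let $Q$
be such a complex for $i^*A$. Then
\[
H^n(Y)\cong\Hom(i^*A,i^*A[n])\cong H^n\Hom_B^\bullet(Q,Q),
\]
and $\Hom^\bullet_B(Q,Q)$ has finite total dimension. Thus $Y$ lies in
$\Db{A}$, and by \eqref{e:triangle} so does $X$.
\end{proof}

\section{The symmetry of orthogonality}

In this section all modules are $kG$-modules. We write
$D=\Hom_k(-,k)$, and $\otimes$ is the tensor product over $k$ with the
diagonal action of $G$. Recall that $D(kG)\cong kG$, so that projective
modules are injective, and that the tensor product of any module with a
projective module is projective. The first lemma is a special case of
\cite[Corollary 3.2]{Rickard}.

\begin{lemma}\label{l:duality}
Let $P$ be a bounded complex of finitely generated projective modules,
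and let $M$ be any complex. Then $P\perp M$ if and only if $M\perp P$.
\end{lemma}

\begin{proof}
The terms of the complex $W=M\otimes DP$ are projective. The norm map
$w\mapsto\sum_{g\in G}wg$ from coinvariants to invariants is bijective
for the module $kG$, hence for all projective modules. It therefore
gives an isomorphism of complexes $W_G\cong W^G$. As
$W\cong\Hom_k^\bullet(P,M)$ and $DW\cong\Hom_k^\bullet(M,P)$, we get
\[
\Hom^\bullet_{kG}(M,P)\cong(DW)^G\cong D(W_G)\cong D(W^G)\cong D\Hom_{kG}^\bullet(P,M).
\]
Since $P$ is bounded and its terms are both projective and injective,
these two Hom complexes compute morphisms in the derived category. One
is acyclic if and only if the other is.
\end{proof}

\begin{lemma}[cf.\ {\cite[5.9]{DGI}}]\label{l:unitary}
There is a bounded complex $K$ of finitely generated free modules,
concentrated in degrees $\leq0$, such that $H^0(K)=k$ and $G$ acts
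trivially on $H^*(K)$.
\end{lemma}

\begin{proof}
Embed $G$ by permutation matrices in the unitary group $U=U(|G|)$.
Right translation is a free smooth action of $G$ on $U$. So $U/G$ is a
closed smooth manifold, and as such it has a finite triangulation
\cite{Whitehead}. Lifting the simplices along the covering $U\to U/G$,
we obtain a finite cell decomposition of $U$ whose cells are permuted
freely by $G$. Let $K$ be the cellular chain complex with coefficients
in $k$, the $i$-cells being placed in degree $-i$.

The group $U$ is path-connected. Hence $H^0(K)=k$, and for each
$g\in G$ a path from $1$ to $g$ gives a homotopy from the identity of
$U$ to right translation by $g$. So $g$ acts trivially on $H^*(K)$.
\end{proof}

\begin{prop}\label{p:symmetry}
Let $X$ and $Y$ be any objects of $\Db{kG}$. If $X\perp Y$, then
$Y\perp X$.
\end{prop}

\begin{proof}
Represent $Y$ by a bounded complex of finitely generated modules. Then
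$P=Y\otimes K$ is a bounded complex of finitely generated projective
modules. The canonical truncations of $K$ give a finite filtration
\[
P=P_0\supseteq P_1\supseteq\dots\supseteq P_{d+1}=0,
\qquad P_i=Y\otimes\tau_{\leq-i}K.
\]
In the derived category $P_i/P_{i+1}$ is isomorphic to
$Y\otimes H^{-i}(K)[i]$. By Lemma~\ref{l:unitary} this is a finite
direct sum of copies of $Y[i]$, with exactly one copy for $i=0$.
Consequently $X\perp P$, and Lemma~\ref{l:duality} gives $P\perp X$.

Suppose that $\Hom(Y,X[n])\neq0$ for some $n$. Since $X$ and $Y$ are
bounded, there is a least such $n$. The triangle
$P_1\to P\to Y\to P_1[1]$ yields an exact sequence
\[
\Hom(P_1[1],X[n])\to\Hom(Y,X[n])\to\Hom(P,X[n]).
\]
The last term is zero because $P\perp X$. The first term is zero by the
choice of $n$, because $P_1[1]$ is a finite iterated extension of
objects $Y[r]$ with $r\geq2$. This is a contradiction.
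\end{proof}

\section{The bounded and the unbounded case}

Let $A$ be a product of some of the blocks of $kG$. The derived
category of $A$, bounded or unbounded, is a direct factor of that of
$kG$, and projective $A$-modules are projective over $kG$. So the
results of the previous section apply to complexes of $A$-modules.

\begin{thm}\label{t:split}
For every recollement of the form (R1) or (R2) there is a central
idempotent $e$ of $A$ such that the essential images of $i_*$ and $j_!$
are the derived categories of $eA$ and $(1-e)A$, respectively.
\end{thm}

\begin{proof}
Consider the triangle \eqref{e:triangle}. We have $X\perp Y$ by
\eqref{e:perp}, and so $Y\perp X$ by Lemma~\ref{l:finite} and
Proposition~\ref{p:symmetry}. Hence the triangle splits, and
$A\cong X\oplus Y$ with no nonzero morphisms between the two summands.
The projection onto $Y$ is therefore a central idempotent $e$ of
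$\End(A)=A$, with $Y\cong eA$ and $X\cong(1-e)A$.

If $N$ is in the image of $i_*$, then $(1-e)A\perp N$ by
\eqref{e:perp}, which says that $H^*(N)(1-e)=0$. If $M$ is in the image
of $j_!$, then $M\perp eA$ by \eqref{e:perp}. Thus $eA\perp M$ by
Lemma~\ref{l:duality}, which says that $H^*(M)e=0$. So the two images
are contained in the stated categories. For any object $L$, multiplying
the triangle $j_!j^*L\to L\to i_*i^*L\to j_!j^*L[1]$ by $e$ and by
$1-e$ now gives $Le\cong i_*i^*L$ and $L(1-e)\cong j_!j^*L$. This
proves the reverse inclusions.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $A$ is a block, then $e=0$ or $e=1$ in Theorem~\ref{t:split}. So one
of the two outer terms of the recollement is zero.
\end{proof}

A \emph{stratification} of a derived category is a binary tree of
derived categories of the same type, with the given one as its root.
Each inner node is a nontrivial recollement of its two children, and
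the leaves, called the \emph{simple factors}, are derived categories of
derived simple algebras.

\begin{proof}[Proof of the Corollary]
Suppose that a node is equivalent to the derived category of the
product of a nonempty set $S$ of blocks. If $|S|=1$, it is a leaf by
the Main Theorem. If $|S|>1$, it is not simple, and by
Theorem~\ref{t:split} its children correspond in the same way to a
partition of $S$ into two nonempty subsets. Now use induction on $|S|$.
\end{proof}

We close with two remarks, neither of which is used above.

\begin{rem}
Finite-dimensionality of $B$ and $C$ entered only through
Lemma~\ref{l:finite}. In (R2) this hypothesis is automatic, and the
lemma holds without it, by \cite[Theorem I(b) and Lemma 2.10(b)]{AKLY}.
So one may allow arbitrary rings as outer terms in the unbounded case.
\end{rem}

\begin{rem}
Some input beyond the symmetry of the algebra, such as
Lemma~\ref{l:unitary}, appears to be unavoidable. Chen, Fang and Xi
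\cite[Corollary 1.4]{CFX} showed that if all indecomposable symmetric
$k$-algebras are derived simple in the unbounded sense, then
Tachikawa's second conjecture holds for symmetric $k$-algebras. A
symmetric counterexample to that conjecture has been announced in
\cite{OpenAI}.
\end{rem}

\end{document}
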